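\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\hc}{\hat c}
\newcommand{\hf}{\hat f}
\newcommand{\cov}{\mathit{cov}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\prob}{\ensuremath{\mathsf{LB}k\mathsf{FLO}}}

\title{Constant-Factor Approximations for $k$-Median and $k$-Means\\ with Lower Bounds and Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study metric clustering under three hard constraints: at most $k$ facilities are opened, every open facility serves at least $L$ clients, and at most $m$ clients are discarded as outliers. The cost is the total opening cost plus the sum of the $p$-th powers of the assignment distances.

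We give a deterministic polynomial-time $C^p$-approximation algorithm, for an absolute constant $C$, that {\em violates none of the three constraints}. This yields the first constant-factor approximations for $k$-median, $k$-means and facility location with a lower bound and outliers. The previous polynomial-time guarantee, which was for facility location, relaxed both the lower bound and the outlier bound.

Our main tool is a linearization lemma. It replaces the cost of filling undersized clusters by a median-type cost on the {\em closed} facilities, or else finds a cutting plane. We then round the resulting requirements on open and on closed facilities simultaneously.
\end{abstract}

\section{Introduction}

A lower bound on cluster sizes expresses that a cluster must be large enough to hide its members~\cite{Agg}, or that a facility needs a minimum demand to be viable. Outliers keep a few atypical points from dictating the clustering. Ahmadian and Swamy~\cite{AS16} gave constant-factor approximations that handle both features for the min-sum-of-radii and $k$-supplier objectives. For the $k$-median objective, they note that each feature had been handled on its own, with considerable effort~\cite{Chen,Svi}. The separate results have since been much improved~\cite{KLS,Li}, but we know of no true approximation algorithm for the combination.

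The separate algorithms do not compose. Algorithms for lower bounds work with a fixed set of clients. They repair a slightly undersized cluster by importing clients or by merging it with a neighbor. With outliers there is a third repair: discard the cluster and use a few of its clients to complete its neighbors. This repair draws on the global budgets $k$ and $m$, so it cannot be postponed until the facilities and outliers have been chosen.

Formally, an instance of {\em lower-bounded $k$-facility location with outliers} (\prob) consists of facilities $\F$ with opening costs $f_i\ge0$, clients $\D$, a metric $c$ on $\F\cup\D$, and integers $k,L,m$ and $p\ge1$. A solution is a set $S\subseteq\F$ and a map $\sigma:\D\to S\cup\{\out\}$ with
\[
|S|\le k,\qquad |\sigma^{-1}(i)|\ge L\ \ \forall i\in S,\qquad |\sigma^{-1}(\out)|\le m .
\]
Its cost is $\sum_{i\in S}f_i+\sum_{j:\sigma(j)\ne\out}c(j,\sigma(j))^p$. We write $\OPT$ for the minimum cost.

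\paragraph{Our contributions.}
\begin{theorem}\label{main}
There is an absolute constant $C$ and a deterministic algorithm that returns a feasible \prob-solution of cost at most $C^p\cdot\OPT$, in time polynomial in $p$ and the input size.
\end{theorem}

With $f=0$, the cases $p=1$ and $p=2$ are $k$-median and $k$-means with a lower bound and outliers. More generally, we approximate the $\ell_p$-norm of the distances within a factor independent of $p$. With $k=|\F|$ we get lower-bounded facility location with outliers, for which the previous guarantee violated both constraints~\cite{DG}.

The result has two limitations. The constant is large, and we do not optimize it. Also, all facilities share one lower bound, as in~\cite{Agg,Svi} and unlike in~\cite{AS16,Li}. We use this to ensure that one dissolved cluster can complete any other nearly full cluster. The non-uniform case remains open.

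\paragraph{Our techniques.}
We first identify disjoint groups of about $9L/10$ nearby clients, which we call cores. The cost of meeting the lower bounds is then captured by a routing cost $W(T)$, where $T$ is the set of cores at which {\em no} facility is opened (Section~\ref{relax}). In this routing, the cores in $T$ act as unlimited suppliers and the clients outside all cores as unit suppliers. Using shortest paths with edge lengths $c^p$ makes this a metric problem for every $p$.

The unit suppliers are the obstacle, since they couple the demands through long augmenting paths. Given a fractional choice of $T$, we compute one matching with penalties that depend on this choice. We bound the cost of the matching by multiplying its dual solution by a slowly varying cutoff function. After the matching is removed, the remaining demands no longer compete, and their cost is of $k$-median type (Section~\ref{linear}). If a bound fails, we get a cutting plane.

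Now clients want an open facility nearby, while demands want a closed core nearby. These two families of constraints cross. We separate them by pairing neighboring cores. Each pair guarantees one of the two outcomes, so near any core only one family survives. An iterative rounding then ends with two fractional variables (Section~\ref{round}).

\paragraph{Related work.}
Lower-bounded facility location was introduced, with bicriteria algorithms, in~\cite{KM,GMM}. Svitkina~\cite{Svi} gave the first true approximation, which was improved in~\cite{AS12}, and Li~\cite{Li} handled non-uniform bounds. These algorithms aggregate clients into nearly full locations and reduce to capacitated facility location. Our cores are a form of this aggregation.

Outliers were introduced in~\cite{CKMN}. Chen~\cite{Chen} gave the first true approximation for $k$-median with outliers. Krishnaswamy, Li and Sandeep~\cite{KLS} obtained $7.081+\epsilon$, and also a constant for $k$-means; the former ratio was lowered to $6.994+\epsilon$ in~\cite{GMZ}. We borrow three ideas from~\cite{KLS}: radius bounds for clients, splitting facilities into copies with cheap stars, and rounding until two fractional variables remain.

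For both features together, constant factors are known for $k$-center and $k$-supplier~\cite{Agg,AS16} and for min-sum-of-radii~\cite{AS16,BERW}. For sums of distances, Dabas and Gupta~\cite{DG} trade off violations of the two constraints, and the reduction in~\cite{JK} takes time exponential in $k$ and $m$. For {\em upper} bounds with outliers and no cardinality constraint, Dabas~\cite{Dabas} recently obtained a constant factor.

Our algorithm follows the round-or-cut method~\cite{CFLP}. Computing a partial assignment from the fractional point before separating is an idea of An, Singh and Svensson~\cite{ASS}. Choosing representatives and pairing neighbors are familiar from $k$-median rounding~\cite{CGTS,CL}.

\section{A facility-selection problem}\label{relax}

Let $n=|\D|$ and $N=n-m$. We may assume that $N\ge1$, that $1\le L\le n$, that $\F$ and $\D$ are disjoint, and that distances and opening costs are integers. We write $a\lesssim b$ if $a\le C^pb$ for some absolute constant $C$. We often use $(a+b)^p\lesssim a^p+b^p$. For a vector $z$ we write $z(X)=\sum_{v\in X}z_v$, and $a^+=\max\{a,0\}$.

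\paragraph{Sites and cores.}
Let $\delta=\lfloor L/10\rfloor$ and $h=L-\delta$. Let $\rho_i$ be the distance from facility $i$ to its $h$-th nearest client. In any set $X$ of at least $L$ clients, at least $|X|-h+1\ge|X|/10$ are at distance $\rho_i$ or more from $i$. Hence
\begin{equation}\label{rho}
|X|\,\rho_i^p\le10\sum_{j\in X}c(i,j)^p .
\end{equation}

Scan the facilities in non-decreasing order of $\rho_i$, and add $i$ to a set $V$ of {\em sites} if $c(i,v)>2\rho_i$ for all $v$ already in $V$. Then
\begin{equation}\label{sites}
c(u,v)>2\max\{\rho_u,\rho_v\}\ \text{ for distinct }u,v\in V,\qquad c(i,V)\le2\rho_i\ \text{ for all }i\in\F .
\end{equation}
The {\em core} of a site is the set of its $h$ nearest clients, with ties broken arbitrarily. Cores are disjoint by~\eqref{sites}. Clients outside all cores are {\em spare}.

If $|V|=1$, move all clusters of an optimal solution to its facility of smallest $\rho$. A client of $i$ travels at most $4\rho_i$ further, so by~\eqref{rho} the best one-facility solution costs $\lesssim\OPT$. We therefore assume $|V|\ge2$.

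Let $\ell_v$ be the distance from site $v$ to the nearest other site. The facilities in $\F_v=\{i:c(i,v)\le\ell_v/4\}$ are {\em local} to $v$. A facility that is local to no site is {\em remote}. If $i\in\F_v$, then $v$ is the unique site nearest to $i$. Since $|\rho_i-\rho_v|\le c(i,v)$, we get
\begin{equation}\label{local}
c(i,v)\le2\rho_i,\qquad \rho_v\le3\rho_i,\qquad \rho_i\le3\ell_v/4 .
\end{equation}

\paragraph{The objective.}
Define a metric $\hc$ on $\F\cup\D$ by $\hc(a,b)=c(a,b)+\rho_a+\rho_b$ for $a\ne b$, where $\rho_j=0$ for clients. Let $\hf_i=f_i+L\rho_i^p$. For $S\subseteq\F$, let $\cov(S)$ be the sum of the $N$ smallest values $\hc(j,S)^p$, $j\in\D$.

Next, build a network on the sites and the spare clients. Any two sites $u,v$ are joined by an edge of length $c(u,v)^p$. Each spare client $j$ is a leaf, joined to a nearest site by an edge of length $c(j,V)^p$. Let $d$ be the shortest-path distance in this network. Note that $d(j,v)\lesssim c(j,v)^p$, and that $d(u,v)\ge\ell_u^p$ for distinct sites $u,v$.

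Every site has $\delta$ units of demand. For $T\subseteq V$, let $W(T)$ be the minimum total $d$-distance needed to serve all demands when each spare client supplies at most one unit and the sites of $T$ have unlimited supply. We set $W(T)=\infty$ if this is impossible.

Call $S\subseteq\F$ {\em admissible} if $1\le|S|\le k$ and $|S\cap\F_v|\le1$ for all $v$. A site $v$ is {\em open} if $S\cap\F_v\neq\emptyset$ and {\em closed} otherwise. Let $T(S)$ be the set of closed sites, and define
\[
\Phi(S)=\hf(S)+\cov(S)+W(T(S)).
\]
The next two lemmas reduce \prob{} to minimizing $\Phi$.

\begin{lemma}\label{lower}
Some admissible set $S^*$ has $\Phi(S^*)\lesssim\OPT$.
\end{lemma}

\begin{proof}
Take an optimal solution. For each site, merge the clusters of its local facilities into the one of smallest $\rho$. This gives a feasible solution $(S^*,\sigma)$ with $S^*$ admissible. A client originally at $i$ now has $\hc(j,\sigma(j))\le c(j,i)+5\rho_i$, by~\eqref{local}. So~\eqref{rho} shows that $\hf(S^*)$ and $\sum_j\hc(j,\sigma(j))^p$ are both $\lesssim\OPT$. The latter sum is at least $\cov(S^*)$.

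Consider a client $j$ served by a facility local to $v$ and lying outside the core of $v$. Send one unit to $v$, from $j$ if $j$ is spare, and otherwise from the site $u$ whose core contains $j$. In the second case $c(u,v)\le2c(j,v)$ by~\eqref{sites}. Also $c(j,v)\le2\hc(j,\sigma(j))$ by~\eqref{local}. Hence this flow costs $\lesssim\OPT$.

An open site that serves $a$ of its own core clients receives at least $L-a$ units and sends at most $h-a$. So its net inflow is at least $\delta$. Closed sites serve their own demand for free. A path decomposition now gives $W(T(S^*))\lesssim\OPT$.
\end{proof}

\begin{lemma}\label{realize}
Given an admissible $S$ with $\Phi(S)<\infty$, we can compute in polynomial time a feasible \prob-solution of cost $\lesssim\Phi(S)$.
\end{lemma}

The proof is in Appendix~\ref{app}.

\section{Approximation algorithm for \prob}\label{alg}

We guess $k^*=|S^*|$, whether $T^*=T(S^*)$ is empty, and a power of two $U\ge\Phi(S^*)$. The rest of this section assumes that the guesses are correct and proves the following.

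\begin{theorem}\label{select}
We can compute in polynomial time an admissible set $S$ with $\Phi(S)\lesssim U$.
\end{theorem}

\subsection{The LP-relaxation}

Let $r_0$ be the largest power of two with $nr_0^p\le U$. We first limit how far each client may travel, adapting an argument of~\cite{KLS}.

\begin{lemma}\label{radii}
We can compute powers of two $R_j\ge r_0$, $j\in\D$, with $R_j^p\le U$, such that the following hold.
\begin{enumerate}[(i),nosep]
\item For every facility $q$ and power of two $r$, at most $(2^p+1)U/r^p$ clients satisfy $R_j\ge r$ and $\hc(j,q)\le r/8$.
\item There is a set of $N$ clients, each with $\hc(j,S^*)\le3R_j$, on which $\sum_j\hc(j,S^*)^p\le(5/4)^p\cov(S^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $R_j=r_0$ for all $j$. Go through the powers of two $r>r_0$ with $r^p\le U$ in decreasing order, and let $b_r=\lfloor2^pU/r^p\rfloor+1$. Consider each client $j$ that still has $R_j=r_0$. Raise $R_j$ to $r$ unless some facility $q$ with $\hc(j,q)\le r/8$ already has $b_r$ clients $j'$ with $R_{j'}\ge r$ and $\hc(j',q)\le r/8$. As $r$ decreases, the balls shrink and $b_r$ does not decrease, so these counts never exceed $b_r$. This proves (i) for the values of $r$ considered. For $r\le r_0$ it follows from $nr^p\le U$, and for $r^p>U$ there are no such clients.

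For (ii), start with the $N$ clients that define $\cov(S^*)$. Suppose one of them has $t=\hc(j,S^*)>3R_j$. Let $r$ be the largest power of two not exceeding $t$. Then $r>R_j$ and $r^p\le U$, so $j$ was refused at radius $r$. Thus $b_r$ clients $j'$ have $R_{j'}\ge r$ and $\hc(j,j')\le r/4$. Their distances to $S^*$ lie in $[3r/4,5t/4]$.

Inductively, the current set costs at most $(5/4)^pU$, so it contains at most $(5/3)^pU/r^p<b_r$ of these clients. Replace $j$ by one that is missing. The new client is within $5t/4\le3R_{j'}$ of $S^*$, so it is never replaced.
\end{proof}

We use variables $y_i\in[0,1]$ and $x_{ij}\ge0$, and abbreviate $z_v=1-y(\F_v)$. We fix $y_i=0$ if $\hf_i>U$, and $x_{ij}=0$ if $\hc(i,j)>3R_j$. The constraints are
\begin{equation}\tag{P}\label{lp}
\begin{gathered}
\sum_i\hf_iy_i+\sum_{i,j}\hc(i,j)^px_{ij}\le2^pU,\qquad
\sum_j\hc(i,j)^px_{ij}\le2^pU\,y_i\quad\forall i,\\
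x_{ij}\le y_i\quad\forall i,j,\qquad \sum_ix_{ij}\le1\quad\forall j,\qquad \sum_{i,j}x_{ij}\ge N,\\
y(\F)=k^*,\qquad z_v\ge0\quad\forall v.
\end{gathered}
\end{equation}
We add $z=0$ if $T^*=\emptyset$, and $z(V)\ge1$ otherwise. By Lemma~\ref{radii}, $S^*$ gives an integer solution of~\eqref{lp} in which $z$ is the indicator vector of $T^*$.

\subsection{Linearizing the routing cost}\label{linear}

The system~\eqref{lp} ignores $W$. The next lemma accounts for it. Let $B(q,t)=\{v\in V:d(q,v)\le t\}$.

\begin{lemma}[Linearization]\label{lin}
Let $z\in[0,1]^V$ with $z(V)\ge1$. In polynomial time we can find one of the following.
\begin{enumerate}[(a),nosep]
\item A linear inequality that $z$ violates and that holds for the indicator vector of every $T$ with $W(T)\le U$.
\item A set $Q\subseteq V$, and for each $v\in Q$ a radius $H_v>0$ and a non-increasing step function $u_v\ge0$. They satisfy $\sum_vu_v(0)\le n$ and, with $\tau_v(s)=\int_0^su_v(t)\,dt$:
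\begin{enumerate}[(i),nosep]
\item $W(T)\le80U+\sum_{v\in Q}\tau_v(d(v,T))$ for every $T\subseteq V$;
\item $\sum_{v\in Q}\int_0^{H_v}u_v(t)\bigl(1-z(B(v,t))\bigr)^+dt\le324U$;
\item $z(B(v,H_v))\ge1$, $\ \tau_v(H_v)\le324U$, and $H_v\le2d(v,w)$ for all distinct $v,w\in Q$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
For a node $q$ of the network, let $R(q)$ be the least $t$ with $z(B(q,t))\ge1/2$. The function $R$ is $1$-Lipschitz with respect to $d$. Let $B^\circ_v$ be the set of sites at distance strictly less than $R(v)$ from $v$, so $z(B^\circ_v)<1/2$.

Compute a minimum-cost matching $M$ between demand units and spare clients, where a unit at $v$ may stay unmatched at a penalty of $R(v)/8$. Let $A_v$ be the total distance and penalty paid by the units at $v$, and let $A=\sum_vA_v$.

\smallskip\noindent{\em Bounding the matching.}
We claim that for every $T$,
\begin{equation}\label{cut1}
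\sum_{v\in V}A_v\Bigl(\tfrac34-|T\cap B^\circ_v|\Bigr)\le\tfrac54W(T).
\end{equation}
The dual of the matching LP maximizes $\delta\sum_v\alpha_v-\sum_j\beta_j$ subject to $\alpha_v-\beta_j\le d(v,j)$, $\alpha_v\le R(v)/8$ and $\beta\ge0$. Take an optimal solution and put
\[
\varphi(q)=\min\Bigl\{R(q)/8,\ \min_j\bigl(\beta_j+d(q,j)\bigr)\Bigr\}.
\]
This function is non-negative and $1$-Lipschitz, with $\varphi(v)\ge\alpha_v$ and $\varphi(j)\le\beta_j$. So it is also an optimal dual solution. Complementary slackness gives three facts:
\begin{itemize}[nosep]
\item $\varphi(v)-\varphi(j)=d(v,j)$ if $j$ is matched to a unit at $v$;
\item $\varphi(v)=R(v)/8$ if $v$ has an unmatched unit;
\item $\varphi(j)=0$ if $j$ is unmatched.
\end{itemize}

We now cut $\varphi$ off near $T$. Let $a(q)=\min\{d(q,T),R(q)\}$ and $\psi(q)=a(q)/R(q)$, with $\psi(q)=1$ when $R(q)=0$. Both $a$ and $R$ are $1$-Lipschitz, so
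\[
R(q')\,|\psi(q)-\psi(q')|\le|a(q)-a(q')|+\psi(q)\,|R(q)-R(q')|\le2d(q,q').
\]
Let $g=\varphi\psi$. It is non-negative and vanishes on $T$. Moreover,
\[
g(q)-g(q')=\psi(q)\bigl(\varphi(q)-\varphi(q')\bigr)+\varphi(q')\bigl(\psi(q)-\psi(q')\bigr),
\]
and the last summand has absolute value at most $d(q,q')/4$. Hence $g$ is $\frac54$-Lipschitz, and $g(v)-g(j)\ge(\psi(v)-\frac14)\,d(v,j)$ on every edge of $M$. Summing the Lipschitz bound over an optimal routing for $T$, and then using the three facts, we obtain
\[
\tfrac54W(T)\ \ge\ \delta\sum_vg(v)-\sum_{j\text{ spare}}g(j)\ \ge\ \sum_v\bigl(\psi(v)-\tfrac14\bigr)A_v .
\]
Since $\psi(v)\ge1-|T\cap B^\circ_v|$, this proves~\eqref{cut1}.

We return the inequality $\sum_vA_v(\frac34-z(B^\circ_v))\le\frac54U$, with $A_v$ and $B^\circ_v$ held fixed, if $z$ violates it. Otherwise $A\le5U$, which we assume from now on.

\smallskip\noindent{\em Isolating the unmatched demand.}
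Scan the sites with unmatched units in non-decreasing order of $R$. If some $w$ already in $Q$ has $d(v,w)\le2R(v)$, move the unmatched units of $v$ to $w$. Otherwise add $v$ to $Q$. Each unit moves at most $16$ times its penalty. So the length of $M$ plus the total movement is at most $16A\le80U$.

For $v\in Q$, let $\Delta_v$ be the number of unmatched units now at $v$. Let $\lambda_v$ be the distance to the nearest other member $w$ of $Q$. The balls $B(v,R(v))$ and $B(w,R(w))$ are disjoint and lie in $B(v,2\lambda_v)$, so
\begin{equation}\label{mass}
z(B(v,2\lambda_v))\ge1 .
\end{equation}
If $|Q|=1$, let $\lambda_v$ be the diameter of the network; then~\eqref{mass} also holds.

Call an unmatched spare client {\em private} to $v$ if its distance to $v$ is less than $\lambda_v/2$. No client is private to two sites. Define
\[
u_v(t)=\bigl(\Delta_v-|\{j\text{ private to }v:\ d(v,j)\le t\}|\bigr)^+ .
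\]
Then $\sum_vu_v(0)\le\delta|V|\le n$. Given any $T$, serve the units at $v$ from the nearest private clients closer than $d(v,T)$, and serve the rest from $T$. This costs $\tau_v(d(v,T))$. Adding $M$ and undoing the moves proves (i).

\smallskip\noindent{\em The remaining cuts.}
Fix $T$ with $W(T)\le U$ and an integral optimal routing for it. From each unmatched unit, follow edges of this routing and of $M$ alternately, until reaching a site of $T$ or an unmatched client. These paths share no edges and no clients. By the triangle inequality, the moved units can therefore be served from $T$ and the unmatched clients at total cost at most $U+16A\le81U$.

In such a routing, for each $t<\min\{d(v,T),\lambda_v/2\}$, at least $u_v(t)$ of the units at $v$ travel more than $t$. Thus $\sum_v\tau_v(\min\{d(v,T),\lambda_v/2\})\le81U$. Each $\tau_v$ is concave with $\tau_v(0)=0$, so
\begin{equation}\label{cut2}
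\sum_{v\in Q}\tau_v\bigl(\min\{d(v,T),2\lambda_v\}\bigr)\le324U .
\end{equation}
This says that the indicator vector of $T$ satisfies
\[
\sum_{v\in Q}\int_0^{2\lambda_v}u_v(t)\bigl(1-z(B(v,t))\bigr)^+dt\le324U .
\]
If our $z$ violates this, return the linear inequality obtained by integrating only over those $t$ at which our $z$ has $z(B(v,t))<1$.

Finally, let $H_v$ be the largest $s\le2\lambda_v$ with $\tau_v(s)\le324U$. If $H_v<2\lambda_v$, then~\eqref{cut2} forces $d(v,T)\le H_v$. So $z(B(v,H_v))\ge1$ is a valid inequality, and we return it if it is violated. If $H_v=2\lambda_v$, it holds by~\eqref{mass}. When no inequality is returned, (ii) and (iii) hold.
\end{proof}

The coefficients of these cuts have polynomial size, independently of the encoding of $z$, and the integer solution given by $S^*$ satisfies them all. Hence the ellipsoid method~\cite{GLS} finds in polynomial time a solution $(x,y)$ of~\eqref{lp} for which outcome (b) occurs. If $T^*=\emptyset$, we take any solution of~\eqref{lp} and set $Q=\emptyset$. In that case $W(T)\le W(\emptyset)\le U$ for all $T$, so (i)--(iii) hold trivially.

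\subsection{Rounding}\label{round}

\paragraph{Columns.}
We split each facility $i$ with $y_i>0$ into {\em columns}. List the clients in non-increasing order of $\hc(i,j)$, and give them consecutive half-open intervals of lengths $x_{ij}/y_i$, starting from $0$. For $\theta\in[0,1)$, take the set of clients whose interval meets $\theta+\mathbb Z$. Each of the at most $n+1$ resulting sets is the {\em star} of a column $\kappa$ at $i$. Its value $y_\kappa$ is $y_i$ times the measure of the corresponding set of $\theta$.

The columns at $i$ have total value $y_i$, and those whose star contains $j$ have total value $x_{ij}$. Each point $\theta+t$ with $t\ge1$ selects a client whose cost is at most the average cost over $[\theta+t-1,\theta+t]$. So every star has
\begin{equation}\label{star}
\sum_j\hc(i,j)^p\le3^pU+2^pU .
\end{equation}
From now on $y$ is indexed by columns, and $y(X)$ is the total value of the columns at facilities in $X$. We keep the notation $z_v=1-y(\F_v)$. Let $x_j$ be the total value of the columns whose star contains $j$.

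\paragraph{Pairs.}
\begin{claim}\label{pairs}
We can find disjoint pairs of sites and assign a pair $\pi(v)$ to each site $v$, so that both members of $\pi(v)$ are within $c$-distance $5\ell_v$ of $v$, and every paired site is assigned its own pair.
\end{claim}

\begin{proof}
Scan the sites in non-decreasing order of $\ell_v$, skipping those already paired. If a member of an existing pair is within $4\ell_v$ of $v$, assign that pair to $v$; its members are at most $\ell_v$ apart. Otherwise pair $v$ with its nearest site $w$, which is unpaired, and assign the new pair to both. It remains to check that $\ell_v\le5\ell_w$. If $w$ has not been scanned, then $\ell_w=\ell_v$. Otherwise a member of an earlier pair is within $4\ell_w$ of $w$, so $4\ell_v<\ell_v+4\ell_w$.
\end{proof}

A pair $\{u,w\}$ is {\em opening} if $y(\F_u\cup\F_w)\ge1$, and {\em closing} if $y(\F_u\cup\F_w)\le1$. Every pair is at least one of the two. The rounding never lets a pair lose either property.

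\paragraph{Terms.}
A {\em term} has a center, a radius that is a power of two, a set, and a mass. There are two kinds.
\begin{itemize}
\item The {\em client term} $(j,r)$ is built from $Y=\{i\in\F:\hc(j,i)\le r\}$. If $Y\subseteq\F_v$ for some $v$, the term is {\em simple} and its set is $Y$. Otherwise it is {\em compound}, and its set is the union of $Y$ and all $\F_v$ that meet $Y$. Its mass is the $y$-value of its set.
\item The {\em demand term} $(v,s)$ has set $B(v,s)$ and mass $z(B(v,s))$. It is simple if $B(v,s)=\{v\}$, and compound otherwise.
\end{itemize}
A term is either {\em hard}, meaning that its mass should be at least $1$, or {\em soft} with a weight $\omega$. A soft term has value $\omega(1-\text{mass})^+$.

\begin{claim}\label{geom}
If a compound client term $(j,r)$ meets $\F_v$, then $\ell_v\le8r$. All facilities of a client term $(j,r)$ are within $\hc$-distance $11r$ of $j$. If a compound demand term of radius $s$ contains $v$, then $\ell_v^p\le2s$.
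\end{claim}

\begin{proof}
For the first statement, $Y$ contains some $i\in\F_v$ and some $i'\notin\F_v$. If $c(i',v)\ge\ell_v/2$, then $2r\ge c(i,i')\ge\ell_v/4$. Otherwise $v$ is the site nearest to $i'$, and $2r\ge2\rho_{i'}\ge c(i',v)>\ell_v/4$. For the second, by~\eqref{local} any facility of $\F_v$ is within $r+\ell_v/2+3\ell_v/4\le11r$ of $j$. For the third, the term contains another site, whose $d$-distance from $v$ is at most $2s$.
\end{proof}

Clients are {\em partial} or {\em full}. A term is {\em live} from its creation until it is {\em retired}, and a live term may be {\em frozen}. Writing $i(\kappa)$ for the facility of column $\kappa$, we track
\begin{align*}
\Gamma&=|\{\text{full clients}\}|+\sum_{j\text{ partial}}x_j,\\
\Psi&=\sum_\kappa y_\kappa\Bigl(\hf_{i(\kappa)}+2\!\!\sum_{\substack{j\text{ partial}\\ j\text{ in the star of }\kappa}}\!\!\hc(i(\kappa),j)^p\Bigr)+\text{(total value of the live soft terms)}.
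\end{align*}
Let $s_0$ be the largest power of two with $ns_0\le U$.

\medskip\hrule\smallskip
\noindent{\bf Algorithm Round.}
\begin{enumerate}[label=R\arabic*.,itemsep=0.5ex,topsep=0.5ex]
\item Declare all clients partial. For each $v\in Q$, create soft demand terms $(v,s)$ of weight $s\,u_v(s)$ for $s_0\le s<H_v$. Also create a hard one whose radius is the least power of two that is at least $H_v$.

\item Apply the following rules while possible, preferring earlier rules.
\begin{enumerate}[(a),nosep]
\item If a partial client has $x_j=1$, declare it full. Create soft client terms $(j,r)$ of weight $r^p$ for $r_0\le r<4R_j$, and the hard term $(j,4R_j)$.
\item Retire any live compound client term that meets some $\F_v$ with $\pi(v)$ opening. Retire any live compound demand term that contains some $v$ with $\pi(v)$ closing.
\item Take a live, unfrozen, compound term of mass exactly $1$. If its set meets that of a frozen term of the same kind and of no larger radius, retire it. Otherwise freeze it, and retire all other frozen terms of the same kind that it meets.
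\end{enumerate}

\item The {\em current equalities} are: $y(\F)=k^*$; $\,y(\F_v)=1$ and $y(\F_u\cup\F_w)=1$, for each site and each pair where this holds; and mass $1$ for each frozen term.

If at least three columns are fractional, change the fractional columns along a nonzero direction that preserves these equalities and $\Gamma$ and does not increase $\Psi$. Stop as soon as another column becomes integral, a new site or pair equality holds, or rule (a) or (c) applies. Go to R2.

\item If two fractional columns remain, round up the one whose star has more partial clients and round down the other. Return the set $S$ of facilities that have a column of value $1$.
\end{enumerate}
\hrule

\paragraph{Analysis.}
Let $T=T(S)$. We first show that the algorithm is well defined. We then show that retiring a term is harmless, and finally bound the parts of $\Phi(S)$.

\begin{lemma}\label{run}
Algorithm Round runs in polynomial time. On reaching R4, we have $\Gamma\ge N$ and $\Psi\lesssim U$, every partial client has $x_j<1$, and every live hard term has mass at least $1$.
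\end{lemma}

\begin{proof}
Each current equality says that a set of columns has a prescribed integer sum. We claim that these sets form a laminar family.
\begin{itemize}[nosep]
\item By rule (c), frozen terms of the same kind are disjoint.
\item By rule (b), a frozen client term meets only sites $v$ with $\pi(v)$ not opening, and a frozen demand term contains only sites with $\pi(v)$ not closing. So the two kinds are disjoint from each other.
\item A pair whose equality holds is both opening and closing, and it is assigned to its own members. So it is disjoint from all frozen terms.
\item Each $\F_v$ is contained in, or disjoint from, each pair and each compound term.
\end{itemize}

Group the fractional columns by the smallest member of this family containing them. Each group has an integer sum, so it has at least two columns. Shifting value within a group preserves all current equalities. With three or more fractional columns there are two linearly independent shifts, and some nonzero combination of them preserves $\Gamma$.

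Along this direction, $\Psi$ is linear in a neighborhood of the current point and stays linear until the move stops. Indeed, simple terms always have mass at most $1$, frozen terms keep their mass, and the other live terms have mass different from $1$. So one of the two signs does not increase $\Psi$.

Each stopping event occurs at most once per column, site, pair, client or term, so there are polynomially many moves. The directions can be taken integral with entries $O(n)$, so the encoding lengths remain polynomial.

Initially $\Gamma\ge N$, and no step of R2 or R3 changes $\Gamma$. The function $u_v(t)(1-z(B(v,t)))^+$ is non-increasing in $t$. So the value of the soft term $(v,s)$ is at most twice the integral of this function over $[s/2,s]$. By Lemma~\ref{lin}(ii) and~\eqref{lp}, initially $\Psi\lesssim U$.

When $j$ becomes full, the term $(j,r)$ has value at most $r^p$ times the total value of the columns that contain $j$ and lie farther than $r$ from it. Since $\sum_{r<t}r^p\le2t^p$ over powers of two, the new terms are worth at most the contribution of $j$ that they replace. Retiring a term cannot increase $\Psi$.

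A hard term has mass at least $1$ when it is created, by Lemma~\ref{lin}(iii) or because $x_j=1$. If it is compound, it is frozen or retired when its mass reaches $1$. A simple hard client term in $\F_v$ forces $y(\F_v)=1$ and forces all other columns at $\F_v$ to be $0$. A simple hard demand term forces all columns at $\F_v$ to be $0$. These conditions persist.
\end{proof}

On reaching R4, either $y$ is integral or there are two fractional columns, whose values sum to $1$. So R4 rounds the value of every set of columns to its floor or ceiling. It therefore preserves all current equalities, all pair inequalities, the bounds $y(\F_v)\le1$, and the masses of live hard terms being at least $1$. In particular, $S$ is admissible.

\begin{lemma}\label{guar}
Let $C_0=145$ and $C_1=2\cdot5^p+3$. If the client term $(j,r)$ is hard or retired, then $\hc(j,S)\le C_0r$. If the demand term $(v,s)$ is hard or retired, then $d(v,T)\le C_1s$.
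\end{lemma}

\begin{proof}
Consider client terms first. One that is live at the end and is hard or frozen contains a facility of $S$, at distance at most $11r$.

Suppose the term is retired by rule (b) because of $v$. Some $w\in\pi(v)$ is open, and $\ell_w\le10\ell_v$. By~\eqref{local} and Claims~\ref{pairs} and~\ref{geom},
\[
\hc(j,S)\le(r+\ell_v/4)+5\ell_v+\ell_w\le123r .
\]

Every term that is ever frozen satisfies $\hc(j,S)\le123r$, by induction on $r$. The only case left is that it is retired by a newly frozen term of radius at most $r/2$. The two centers are then within $11r+11r/2$ of each other, and $16.5r+123r/2\le123r$. Finally, an unfrozen term retired by rule (c) meets a frozen term of radius at most $r$, which gives the bound $22r+123r$.

The argument for demand terms is the same. Rule (b), applied because of a site $w$, gives a closed site within $s+(5\ell_w)^p\le(C_1-2)s$. The same bound holds for frozen terms, since $3s/2+(C_1-2)s/2\le(C_1-2)s$. An unfrozen term retired by rule (c) adds at most $2s$.
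\end{proof}

In the next two proofs, $y$, $z$ and $\Psi$ denote the values just before R4.

\begin{lemma}\label{covlem}
$\hf(S)+\cov(S)\lesssim U$.
\end{lemma}

\begin{proof}
At most one column is rounded up, so $\hf(S)\le\Psi+U$. A partial client has $x_j<1$. Hence it lies in no column of value $1$, and in at most one of the two fractional columns. Since $\Gamma\ge N$, the full clients and the partial clients of the column rounded up number at least $N$. The latter cost $\lesssim U$ by~\eqref{star}. It remains to bound the cost of the full clients.

Let $S^+$ be the set of facilities with a positive column. It consists of $S$ and at most one more facility $q$. For a full client $j$ with $\hc(j,S^+)>0$, let $r$ be the largest power of two below $\hc(j,S^+)/C_0$. Lemma~\ref{guar}, applied to the hard term of $j$, gives
\begin{equation}\label{reach}
\hc(j,S^+)\le\hc(j,S)\le4C_0R_j ,
\end{equation}
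so $r<4R_j$. If $r\ge r_0$, the soft term $(j,r)$ exists. It is live by Lemma~\ref{guar}, and it has mass $0$ by Claim~\ref{geom}, so it contributes $r^p$ to $\Psi$. Therefore
\[
\sum_{j\text{ full}}\hc(j,S^+)^p\le(2C_0)^p(\Psi+nr_0^p)\lesssim U .
\]

If $q$ exists, let $t=\hc(q,S)$. A full client with $\hc(j,q)\ge t/(64C_0)$ has $\hc(j,S)\le(64C_0+1)\,\hc(j,S^+)$. Every other full client has $t/2\le\hc(j,S)\le2t$. Let $r$ be the least power of two that is at least $t/(8C_0)$. By~\eqref{reach}, each of these other clients has $R_j\ge r$, and it also has $\hc(j,q)\le r/8$. Each costs at most $(16C_0r)^p$, so by Lemma~\ref{radii}(i) their total cost is $\lesssim U$.
\end{proof}

\begin{lemma}\label{wlem}
$W(T)\lesssim U$.
\end{lemma}

\begin{proof}
Let $T^+=\{v:z_v>0\}$. It consists of $T$ and at most one more site. For $v\in Q$, put $a_v=d(v,T^+)$ and $b_v=d(v,T)$. The hard term of $v$ gives $a_v\le b_v<2C_1H_v$.

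Suppose $a_v>0$, and let $s$ be the largest power of two below $a_v/(2C_1)$, so $s<H_v$. As in the previous proof, all soft terms $(v,s')$ with $s_0\le s'\le s$ are live and have mass $0$. Their total value is $\sum_{s'}s'u_v(s')\ge\tau_v(2s)-s_0u_v(0)$. By concavity, $\tau_v(a_v)\le2C_1\tau_v(2s)$. Summing over $v$,
\[
\sum_{v\in Q}\tau_v(a_v)\le2C_1(\Psi+ns_0)\lesssim U .
\]

If $b_v\le8C_1a_v$, concavity gives $\tau_v(b_v)\le8C_1\tau_v(a_v)$. We claim that this condition fails for at most one $v$. Suppose it fails for both $v$ and $w$, with $a_w\le a_v$. Then the nearest site of $T^+$ to each of them is the single site of $T^+\setminus T$, so $d(v,w)\le2a_v$. By Lemma~\ref{lin}(iii),
\[
b_v<2C_1H_v\le4C_1d(v,w)\le8C_1a_v,
\]
a contradiction.

The one exceptional site, if it exists, has $\tau_v(b_v)\le2C_1\tau_v(H_v)\lesssim U$. Lemma~\ref{lin}(i) completes the proof.
\end{proof}

Lemmas~\ref{run}, \ref{covlem} and~\ref{wlem} prove Theorem~\ref{select}.

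\begin{proof}[Proof of Theorem~\ref{main}]
We try every $k^*\le\min\{k,|\F|\}$, both possibilities for whether $T^*$ is empty, and every power of two $U$ in a range of polynomially many exponents. We discard a guess if the ellipsoid method finds no point or the resulting set has $\Phi(S)=\infty$. We apply Lemma~\ref{realize} to all other sets and return the cheapest solution.

If $\Phi(S^*)>0$, then $\Phi(S^*)\ge1$ and some correct guess has $U\le2\Phi(S^*)$. Theorem~\ref{select} and Lemmas~\ref{lower} and~\ref{realize} then give cost $\lesssim\OPT$. If $\Phi(S^*)=0$, every $U>0$ is a correct guess. A small enough $U=2^{-\Theta(p)}$ gives cost less than $1$, and hence cost $0$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{realize}}\label{app}

Let $W=W(T(S))$. We build the assignment in three steps. Each client is reassigned a bounded number of times, so it suffices to bound the sum of the $p$-th powers of the distances moved.

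\paragraph{Step 1: filling the open sites.}
We designate some open sites as {\em donors} and give $L$ clients to every other open site. Each open donor $w$ gets a {\em receiver} $w'$, which is an open site that is not a donor, and we ensure that
\begin{equation}\label{donors}
\sum_{w\text{ open donor}}L\,c(w,w')^p\lesssim W .
\end{equation}
If $\delta=0$, each open site takes its core and there are no donors. So assume $\delta\ge1$, which implies $L\le20\delta$ and $h\ge9\delta$.

Route an integral optimal solution for $W$ along shortest paths in the network. Start each path at the last closed site on it, if there is one, and cancel directed cycles. We get an acyclic integral flow of cost at most $W$. No arc enters a closed site, and every open site has net inflow $\delta$.

Process the sites so that each comes after the heads of all its outgoing arcs. If $u$ is open and its current outflow is at most $\delta$, call it {\em light}. Lower the flow on the arcs entering $u$ until its inflow equals its outflow plus $\delta$. Each of these arcs now carries at most $2\delta$.

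Suppose instead that $u$ is not light and has positive outflow. By the deletions described below, the heads of its arcs are light sites that are so far neither donors nor receivers. Sort them by distance from $u$. While the ungrouped arcs carry more than $6\delta$ in total, form a group from the farthest ones, stopping as soon as its flow reaches $4\delta$. Such a group carries less than $6\delta$ and has at least two heads. Its nearest head becomes its donor, and its second nearest head becomes the receiver.

The arcs left over form a last, nonempty group with flow at most $6\delta$. Its donor is $u$. If $u$ is open, the nearest head becomes the receiver; if $u$ is closed, there is no receiver.

In each group, replace every unit of flow into a head other than the donor by assigning a core client of the donor to that head. Give the receiver $2\delta$ further core clients of the donor. Then delete the arcs leaving $u$ and all arcs entering the new donors and receivers. These deletions also ensure that a site is a donor at most once and that a receiver never becomes a donor.

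After all sites are processed, realize each remaining unit of flow. A unit leaving a site is realized by one of that site's core clients, and a unit leaving a spare client by the client itself. A donor gives away at most $\delta+6\delta+2\delta\le h$ core clients, so the cores suffice.

Every open site that is not a donor is light, and it keeps the rest of its core. If it is a receiver, it has at least $h-\delta+2\delta=L$ clients. Otherwise every unit of inflow it had after being processed has been realized, and its outflow has not grown, so it has at least $h+\delta=L$ clients. We keep exactly $L$ clients at each such site and assign them to its facility in $S$. All other clients are unassigned for now.

To prove~\eqref{donors}, consider a group other than the last, with donor $w$ and receiver $w'$. We have $c(w,w')\le2c(u,w')$, and at least $2\delta$ units of the group use arcs of length at least $c(u,w')^p$. In the last group, if $u$ is open, more than $\delta$ units leave $u$, all on arcs of length at least $c(u,w')^p$. Each arc is charged at most twice, and $L\le20\delta$, so~\eqref{donors} follows.

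By~\eqref{sites}, a core client that realizes a unit on the arc $(u,w)$ is within $3c(u,w)$ of $w$. The extra clients of receivers are paid for by~\eqref{donors}. By~\eqref{local}, the clients kept from a site's own core, and the moves from a site to its facility $i$, cost $\lesssim L\rho_i^p$. So Step 1 costs $\lesssim W+\hf(S)$.

\paragraph{Step 2: meeting the outlier bound.}
Take the $N$ clients that define $\cov(S)$, and assign each one that is still unassigned to its $\hc$-nearest facility in $S$. This costs at most $\cov(S)$. From now on, no assigned client becomes unassigned.

Call a facility {\em settled} if it has at least $L$ clients. An unsettled local facility belongs to a donor $w$. Close it and move its fewer than $L$ clients to the facility of the receiver $w'$. The two facilities are at most $\frac32c(w,w')$ apart, so~\eqref{donors} pays for this.

\paragraph{Step 3: remote facilities.}
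Let $i$ be remote and let $v$ be a nearest site. Then $\ell_v<4c(i,v)\le8\rho_i$. By~\eqref{sites}, the cores of $v$ and of the site nearest to $v$ form a set $Z_i$ of $2h\ge9L/5$ clients within distance $14\rho_i$ of $i$.

Scan the unsettled remote facilities in non-decreasing order of $\rho_i$. Keep $i$ if $Z_i$ is disjoint from the sets of the facilities kept so far. Otherwise close $i$ and move its fewer than $L$ clients to a kept facility whose set meets $Z_i$. That facility is within $28\rho_i$ of $i$. Kept facilities that now have at least $L$ clients become settled.

With respect to this assignment, treat each remaining kept facility $i$ as follows. If at least $L$ clients of $Z_i$ are not assigned to settled facilities, assign $L$ of them to $i$, at cost $\lesssim L\rho_i^p$. Otherwise more than $L/2$ clients of $Z_i$ are assigned to settled facilities. Let $j$ be the one among them with the smallest assignment distance. Close $i$, and move its clients that were not taken by another kept facility to the facility of $j$. There are fewer than $L$ of them, so this costs $\lesssim L\rho_i^p$ plus the current cost of the clients in $Z_i$.

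The sets $Z_i$ of kept facilities are disjoint. So no client is taken twice or charged twice, and every facility that stays open has at least $L$ clients. We have opened a subset of $S$ and assigned at least $N$ clients, at total cost $\lesssim\Phi(S)$. \qed

\begin{thebibliography}{99}\small
\bibitem{Agg} G.~Aggarwal, T.~Feder, K.~Kenthapadi, S.~Khuller, R.~Panigrahy, D.~Thomas, and A.~Zhu. Achieving anonymity via clustering. {\em ACM Transactions on Algorithms}, 6(3), 2010.
\bibitem{AS12} S.~Ahmadian and C.~Swamy. Improved approximation guarantees for lower-bounded facility location. In {\em WAOA}, 2012.
\bibitem{AS16} S.~Ahmadian and C.~Swamy. Approximation algorithms for clustering problems with lower bounds and outliers. In {\em ICALP}, 2016. arXiv:1608.01700.
\bibitem{ASS} H.-C.~An, M.~Singh, and O.~Svensson. LP-based algorithms for capacitated facility location. {\em SIAM Journal on Computing}, 46(1), 2017.
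\bibitem{BERW} M.~Buchem, K.~Ettmayr, H.~K.~K.~Rosado, and A.~Wiese. A $(3+\epsilon)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds. In {\em SODA}, 2024.
\bibitem{CFLP} R.~Carr, L.~Fleischer, V.~Leung, and C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In {\em SODA}, 2000.
\bibitem{CGTS} M.~Charikar, S.~Guha, \'E.~Tardos, and D.~Shmoys. A constant-factor approximation algorithm for the $k$-median problem. In {\em STOC}, 1999.
\bibitem{CKMN} M.~Charikar, S.~Khuller, D.~Mount, and G.~Narasimhan. Algorithms for facility location problems with outliers. In {\em SODA}, 2001.
\bibitem{CL} M.~Charikar and S.~Li. A dependent LP-rounding approach for the $k$-median problem. In {\em ICALP}, 2012.
\bibitem{Chen} K.~Chen. A constant factor approximation algorithm for $k$-median clustering with outliers. In {\em SODA}, 2008.
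\bibitem{Dabas} R.~Dabas. A constant-factor approximation for capacitated facility location with outliers. arXiv:2611.04094, 2026.
\bibitem{DG} R.~Dabas and N.~Gupta. On variants of facility location problem with outliers. arXiv:2107.00403, 2021.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GMM} S.~Guha, A.~Meyerson, and K.~Munagala. Hierarchical placement and network design problems. In {\em FOCS}, 2000.
\bibitem{GMZ} A.~Gupta, B.~Moseley, and R.~Zhou. Structural iterative rounding for generalized $k$-median problems. In {\em ICALP}, 2021.
\bibitem{JK} R.~Jaiswal and A.~Kumar. Clustering what matters in constrained settings. In {\em ISAAC}, 2023.
\bibitem{KM} D.~Karger and M.~Minkoff. Building Steiner trees with incomplete global knowledge. In {\em FOCS}, 2000.
\bibitem{KLS} R.~Krishnaswamy, S.~Li, and S.~Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. In {\em STOC}, 2018.
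\bibitem{Li} S.~Li. On facility location with general lower bounds. In {\em SODA}, 2019.
\bibitem{Svi} Z.~Svitkina. Lower-bounded facility location. {\em ACM Transactions on Algorithms}, 6(4), 2010.
\end{thebibliography}
\end{document}
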